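\documentclass[aps,twocolumn,groupedaddress]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Multi-Photon Exchange in the Beam Normal Polarization\\
Asymmetry of Elastic Electron-Nucleus Scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The small-angle beam normal asymmetry, known from two-photon exchange in
terms of the photoabsorption cross section, is derived to all orders in
$Z\alpha$ for an arbitrary spherical charge distribution. Two effects appear
that are missing from existing treatments. First, the Coulomb field acts on
the electron inside the two-photon loop. For a point nucleus this multiplies
the photoabsorption integrand by $(1-\omega/E)^{2iZ\alpha}$, where $\omega$
and $E$ are the photon and beam energies. Second, the same loop produces an
asymmetry without any hadronic excitation, of order
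$\alpha(Z\alpha)^2(m/E)\ln(Q^2/m^2)$ and of opposite sign. Both terms are
given in closed form for a point nucleus. For lead in PREX kinematics the
second term is about $+3.6$ ppm. In a rough estimate the two effects reduce
the 8 ppm gap between theory and experiment to about 2 ppm or less.
\end{abstract}

\maketitle

\section{Introduction}

Time-reversal invariance forbids a normal single-spin asymmetry in
one-photon exchange \cite{DeRujula}. The beam asymmetry
\begin{equation}\label{def}
A_n=\frac{\sigma_\uparrow-\sigma_\downarrow}{\sigma_\uparrow+\sigma_\downarrow},
\qquad \bm n\parallel\bm k_1\times\bm k_2 ,
\end{equation}
therefore measures multi-photon exchange. Here $\bm k_{1,2}$ are the electron
momenta and the arrows refer to the beam spin along $\bm n$.

Afanasev and Merenkov \cite{AM} showed that at high energy and small momentum
transfer $Q$ the asymmetry is governed by collinear quasi-real photons. For a
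target of charge $Z$ with a constant photoabsorption cross section $\sigma$,
and with form factors omitted, their result is
\begin{equation}\label{AMf}
A_n=-\frac{mQ\sigma}{8\pi^2Z}\,(L-2),\qquad L=\ln\frac{Q^2}{m^2},
\end{equation}
where $m$ is the electron mass. Later work added the energy dependence of
$\sigma$, finite angles and nuclear targets \cite{Gor,BK,GH}.

This theory describes light nuclei. For $^{208}$Pb near 1 GeV it predicts
about $-8$ ppm, whereas PREX finds a value close to zero \cite{PREX1,PREX2}.
A measurement at lower energy and larger angle gives a negative asymmetry
\cite{MAMI}.

Coulomb scattering alone contributes only a fraction of a ppm
\cite{CH,KLM}. Koshchii {\it et al.} \cite{Kos} converted the two-photon
amplitude into an optical potential and solved the Dirac equation with it. The
discrepancy remained. The possibility of a radiative correction growing with
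$Z$ was raised in Ref.~\cite{PREX2}, but a calculation with effective QED
potentials found a negligible effect at these energies \cite{JA}. Most
recently, Tereshchuk and Afanasev \cite{TA} proposed, within two-photon
exchange, a diffractive zero of the nuclear Compton amplitude. To reproduce
the 0.95 GeV point they need a radius of about 10 fm, against 7.1 fm in their
model.

In the calculations with potentials, the Coulomb field acts on the physical
electron. At high energy, however, the electron-photon pair that flips the
spin lives for a time $E/Q^2$, much longer than the time $1/Q$ needed to cross
the field. The field then acts on the electron {\em inside} the loop, which
has a different position and a lower energy. This paper takes both differences
into account to all orders in $Z\alpha$. The displacement changes
Eq.~(\ref{AMf}) by a factor of order one. The lower energy generates a new
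term, which for lead is just as large.

The method is the light-front description of scattering in an external field
due to Bjorken, Kogut and Soper \cite{BKS}, carried to first order beyond the
eikonal limit. Such expansions are familiar in potential scattering
\cite{Wallace,KLM} and in QCD \cite{Alt}. The new results are the master
formula (\ref{master})--(\ref{Arad}) and its closed forms (\ref{pthad}),
(\ref{ptconst}) and (\ref{ptrad}).

\section{Leptonic density and scattering operator}

Let the beam run along the unit vector $\bm e$, with coordinate $t$. Let
$\bm q$ be the transverse part of $\bm k_2-\bm k_1$, so that
$\bm n=\bm e\times\hat{\bm q}$. The expansion parameter is $\theta=Q/E\ll1$.
The quantities $\eta=Z\alpha$, $Q/m\gtrsim1$ and $QR$, with $R$ the nuclear
radius, are kept fixed. Positron scattering is obtained by $Z\to-Z$.

The target is heavy and spinless, and is described by two functions. One is
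the central potential energy $V$, which equals $-\eta/r$ outside the nucleus.
The other is the impact-parameter profile $C(\omega,b)$ of the Compton
amplitude. Its two-dimensional Fourier transform obeys the optical theorem,
\begin{equation}\label{opt}
\tilde C(\omega,Q=0)=\tfrac12\,\sigma(\omega)\,[1-i\rho(\omega)],
\end{equation}
where $\rho$ is the ratio of the real to the imaginary part of the forward
amplitude. As in the leading term of Refs.~\cite{AM,GH,Kos,TA}, the Compton
amplitude is taken to conserve the photon helicity and to be independent of
the photon virtualities. This requires $Q$ to be small on the hadronic scale.
Closed lepton loops are omitted, except that vacuum polarization may be
included in $V$.

By parity the elastic amplitude is proportional to
$1+a\,\bm\sigma\cdot\bm n$ in the light-front helicity basis. Since
$|a|\ll1$,
\begin{equation}\label{Aa}
A_n=2\,\re a .
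\end{equation}

First consider the leptonic side. In the $e\gamma$ component of the physical
electron, let the photon carry the energy fraction $x=\omega/E$ and the
electron the fraction $z=1-x$. Their transverse positions are
\begin{equation}\label{pos}
\bm b_e=\bm b+x\bm r,\qquad \bm b_\gamma=\bm b-z\bm r ,
\end{equation}
where $\bm b$ is the position of the physical electron. The one-loop wave
functions are given in Ref.~\cite{BHMS}. Label them by the helicities of the
constituent electron and photon. The components common to both parent spins
are
\begin{gather}
\psi^\uparrow_{+-}=Nz\,(k_x+ik_y),\quad
\psi^\downarrow_{-+}=-Nz\,(k_x-ik_y),\nonumber\\
\psi^\uparrow_{-+}=\psi^\downarrow_{+-}=-Nx^2m,\label{wf}\\
N=\frac{\sqrt{8\pi\alpha/x}}{k^2+x^2m^2},\nonumber
\end{gather}
with the measure $dx\,d^2k/16\pi^3$.

In position space the measure becomes $dx\,d^2r/4\pi$. With $\mu=xm$ and
$\varphi$ the azimuth of $\bm r$,
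\[
\frac{1}{k^2+\mu^2}\to\frac{K_0(\mu r)}{2\pi},\quad
\frac{k_x\pm ik_y}{k^2+\mu^2}\to\frac{i\mu K_1(\mu r)}{2\pi}e^{\pm i\varphi}.
\]
Summing over the constituent helicities gives
\[
\frac{1}{4\pi}\sum\psi^{\downarrow*}\psi^\uparrow
=-\frac{i\alpha}{\pi^2}\,xz\,m\mu\,K_0K_1\,e^{i\varphi}.
\]
The two diagonal elements are equal. Hence the spin-dependent part of the
$e\gamma$ density (cf.\ Ref.~\cite{HK}) is
\begin{equation}\label{dens}
\mathcal W(x,\bm r)=\frac{\alpha m}{2\pi^2}\,xz\;
\bm\sigma\cdot(\bm e\times\bm\nabla)\,K_0^2(xmr).
\end{equation}

The Fourier transform of $K_0^2(\mu r)$ is the convolution of two propagators,
and equals $\pi\int_0^1dy\,[\mu^2+y(1-y)p^2]^{-1}$. Therefore
\begin{gather}
\int d^2r\,e^{-i\bm p\cdot\bm r}\,\bm\nabla K_0^2(\mu r)
=2\pi i\,\frac{\bm p}{p^2}\,\Lambda\Big(\frac p\mu\Big),\label{FT}\\
\Lambda(v)=\frac{2v\,\mathrm{arsinh}(v/2)}{\sqrt{v^2+4}}
\;\longrightarrow\;\ln v^2\quad(v\gg1).\nonumber
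\end{gather}

Next consider the passage through the Coulomb field. At small angles the state
obeys
\begin{equation}\label{Sch}
i\partial_t\Psi=\Big[H_0+V\big(\sqrt{b_e^2+t^2}\,\big)\Big]\Psi ,
\end{equation}
where $H_0$ is the light-front Hamiltonian of QED \cite{BKS}. Only two of its
properties are needed. It is of order $1/E$. It also depends on the electron
transverse momentum $\bm p_e$ quadratically through the kinetic term
$p_e^2/2zE$, and at most linearly through all other terms.

Define
\begin{equation}
\chi(b_e)=-\int_{-\infty}^{\infty}\!V\,dt,\qquad
\phi(b_e,t)=-\int_0^t\!V\,dt' .
\end{equation}
A divergent constant in $\chi$ is an overall phase and is dropped. The phases
accumulated before and after the point $t$ are $\chi/2+\phi$ and
$\chi/2-\phi$. Write $H[\phi]=e^{-i\phi}H_0e^{i\phi}$. To all orders in $V$
and first order in $H_0$, the scattering operator is
\begin{equation}\label{Sexp}
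S=e^{i\chi}-ie^{i\chi/2}\!\int\! dt\,
\Big\{H[\phi]-H\big[\tfrac\chi2\,\mathrm{sgn}\,t\big]\Big\}e^{i\chi/2}.
\end{equation}
The subtracted term removes the free evolution of the incoming and outgoing
states.

The transformation $H_0\to H[\phi]$ shifts $\bm p_e$ by $\bm\nabla\phi$. So
\begin{equation}
H[\phi]=H_0+(\mbox{terms linear in }\bm\nabla\phi)
+\frac{(\bm\nabla\phi)^2}{2zE}.
\end{equation}
The linear terms include the emission and absorption of the photon inside the
field. Their contribution to Eq.~(\ref{Sexp}) converges, because
$\bm\nabla(\phi-\frac\chi2\,\mathrm{sgn}\,t)=O(t^{-2})$. It vanishes, because
$\phi$ is odd in $t$. What remains is
\begin{gather}
S=e^{i\chi(b_e)}\Big[1+\frac{i\chi_1(b_e)}{zE}\Big],\label{S}\\
\chi_1=\frac12\int dt\,\Big[\tfrac14(\bm\nabla\chi)^2-(\bm\nabla\phi)^2\Big].
\nonumber
\end{gather}

To simplify $\chi_1$, put $U=V'(r)/r$ and $w(t)=\int_0^tU\,dt'$. Then
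$\partial_b\phi=-bw$ and $\partial_tV=tU$. Two integrations by parts give
\[
\int(w_\infty^2-w^2)\,dt=2\int w\,\partial_tV\,dt=-2\int UV\,dt ,
\]
and hence
\begin{equation}\label{chi1}
\chi_1(b)=-\frac b2\,\frac{d}{db}\int V^2dt .
\end{equation}
For $z=1$, Eqs.~(\ref{S}) and (\ref{chi1}) reproduce the known amplitude with
its first quasiclassical correction, Eq.~(5) of Ref.~\cite{KLM}. The factor
$1/z$ has the same origin as the $1/z$ moment in the fixed-pole term of
Compton scattering \cite{BCG}.

The error of Eq.~(\ref{S}) in the spin-flip amplitude follows from power
counting. The field acts over a length $1/Q$ and $H_0\sim Q^2/zE$, so
successive orders differ by $\theta/z$. The flip amplitude has the weight
$z\,dz$, as shown below. The second order and the region $z\lesssim\theta$
therefore both contribute $O(\theta^2)$, up to logarithms. The corrections
$(V/E)H_0$ left out of Eq.~(\ref{Sch}) are of the same order.

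Very compact pairs, with $r^2\lesssim1/EQ$, need a separate remark. They are
too short-lived for the expansion, and they carry a fraction $O(\theta)$ of
the flip amplitude. However, they act as point dipoles. To first order in the
dipole moment only $\int\bm\nabla V\,dt$ enters, that is, the field at zero
longitudinal momentum transfer, and Eq.~(\ref{S}) treats this exactly. Their
error is thus of higher order than $\theta$.

Finally, the photon can scatter on the target. In the eikonal limit the two
constituents scatter independently, so the elastic operator on the $e\gamma$
component is
\begin{equation}\label{Sfull}
S=e^{i\chi(b_e)}\Big[1+\frac{i\chi_1(b_e)}{zE}-C(xE,b_\gamma)\Big].
\end{equation}
The last term is kept at leading order in $\theta$. Photons with
$x\lesssim\theta$, for which it is not valid, are suppressed by the factor $x$
in Eq.~(\ref{dens}).

\section{Master formula}

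With a common normalization omitted, the non-flip amplitude is $M_0+M_1$,
where
\begin{align}
M_0&=\int d^2b\,e^{-i\bm q\cdot\bm b}\,e^{i\chi(b)},\nonumber\\
M_1&=\frac iE\int d^2b\,e^{-i\bm q\cdot\bm b}\,\chi_1(b)\,e^{i\chi(b)} .
\label{M01}
\end{align}
Its $O(\alpha)$ corrections do not affect $A_n$ at the order considered. The
same holds for soft radiation, which is spin independent. The flip amplitude
is
\begin{equation}\label{flip}
\int_0^1\!dx\int d^2r\,d^2b\;e^{-i\bm q\cdot\bm b}\,\mathcal W(x,\bm r)\,S .
\end{equation}

In the first two terms of Eq.~(\ref{Sfull}), change the variable from $\bm b$
to $\bm b_e$. The $\bm r$ integral is then Eq.~(\ref{FT}) with
$\bm p=-x\bm q$ and $\mu=xm$. The argument of $\Lambda$ does not depend on
$x$, and these terms give
\begin{multline}\label{fliprad}
-i\,\bm\sigma\cdot\bm n\,\frac{\alpha m}{\pi Q}\,\Lambda\Big(\frac Qm\Big)
\int_0^1dz\,z\Big(M_0+\frac{M_1}{z}\Big)\\
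=-i\,\bm\sigma\cdot\bm n\,\frac{Q}{2m}\,F_2(Q^2)\,(M_0+2M_1).
\end{multline}
Here $F_2=\alpha m^2\Lambda(Q/m)/\pi Q^2$ is the one-loop Pauli form factor of
the electron. Its value $F_2(0)=\alpha/2\pi$ checks the sign and normalization
of Eq.~(\ref{dens}).

If the bracket in Eq.~(\ref{fliprad}) were $M_0+M_1$, its contribution to $a$
would be imaginary and no asymmetry would result. The coefficient is 2 because
the electron in the loop has less energy than the beam. Dividing by $M_0+M_1$
leaves the factor $1+M_1/M_0$, whose phase is observable.

The third term of Eq.~(\ref{Sfull}) is inserted in Eq.~(\ref{flip}) directly.
By symmetry only the component of $\bm\nabla$ along $\bm q$ survives. With
Eq.~(\ref{Aa}), the master formula is
\begin{equation}\label{master}
A_n=A_{\rm had}+A_{\rm rad}+A_{\rm Mott},
\end{equation}
where
\begin{multline}\label{Ahad}
A_{\rm had}=-\frac{\alpha m}{\pi^2}\,\re\frac{1}{M_0}\int_0^1\!dx\,xz
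\int d^2b_e\,d^2b_\gamma\\
\times e^{-i\bm q\cdot(z\bm b_e+x\bm b_\gamma)}\,
e^{i\chi(b_e)}\,C(xE,b_\gamma)\\
\times\hat{\bm q}\cdot\bm\nabla_{b_e}K_0^2\big(xm|\bm b_e-\bm b_\gamma|\big),
\end{multline}
\begin{equation}\label{Arad}
A_{\rm rad}=\frac{\alpha m}{\pi Q}\,\Lambda\Big(\frac Qm\Big)\,
\im\frac{M_1}{M_0}.
\end{equation}
The last term, $A_{\rm Mott}$, is the known asymmetry of the Dirac equation
without the photon loop \cite{CH,KLM}. It is of order $m\theta^2/E$.
Equations (\ref{Ahad}) and (\ref{Arad}) are exact in $Z\alpha$ and $Q/m$, and
each is the leading term in $\theta$ and $\alpha$.

The two-photon result is recovered by setting $e^{i\chi}=1$ in the integrand
of Eq.~(\ref{Ahad}) and $M_0=4\pi i\eta F(Q)/Q^2$, where $F$ is the charge
form factor. Equation (\ref{FT}) with $\bm p=z\bm q$ then gives
\begin{equation}\label{Born}
A_{\rm had}\to-\frac{mQ}{2\pi^2ZF}\int_0^1\!dx\,x\,\re\tilde C(xE,Q)\,
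\Lambda\Big(\frac{zQ}{xm}\Big).
\end{equation}
For $F=1$, $\re\tilde C=\sigma/2$ constant and $Q\gg m$, this is
Eq.~(\ref{AMf}), including its sign and the constant $-2$.

For $QR\ll1$ the impact-parameter integrals can be done at any $\eta$. In this
case $e^{i\chi}=b^{-2i\eta}$, $\chi_1=\pi\eta^2/2b$, and the photon is
absorbed at $\bm b_\gamma=0$. The integrals needed are
\begin{align}
I_\nu(p,\lambda)&\equiv\int_0^\infty\!dr\,J_\nu(pr)\,r^{-2\lambda}\nonumber\\
&=\frac1p\Big(\frac p2\Big)^{2\lambda}
\frac{\Gamma(\frac{1+\nu}2-\lambda)}{\Gamma(\frac{1+\nu}2+\lambda)} .
\label{Mellin}
\end{align}
Integrating $M_0$ by parts, one finds
\begin{equation}\label{Mpt}
M_0=\frac{4\pi i\eta}{Q}I_1(Q,i\eta),\quad
M_1=\frac{i\pi^2\eta^2}{E}I_0(Q,i\eta).
\end{equation}

For $p=zQ\gg\mu=xm$ one may use
$r\,\partial_rK_0^2(\mu r)\simeq2[\ln(\mu r/2)+\gamma_E]$. The factor $\ln r$
is generated by $-\frac12\partial_\lambda$ acting on Eq.~(\ref{Mellin}). The
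spatial integral in Eq.~(\ref{Ahad}) is therefore $\tilde C(xE,0)$ times
\begin{multline}
-2\pi i\int_0^\infty\! r\,dr\,J_1(pr)\,r^{-2i\eta}\,\partial_rK_0^2(\mu r)\\
=2\pi i\,I_1(p,i\eta)\Big[\ln\frac{p^2}{\mu^2}-2f(\eta)\Big].
\end{multline}
Here $f(\eta)=\re\psi(1+i\eta)+\gamma_E$ is the Davies-Bethe-Maximon function
\cite{DBM}. The excluded region $z\lesssim m/Q$ contributes $O(m/Q)$, up to
logarithms. Since $I_1(zQ,i\eta)=z^{2i\eta-1}I_1(Q,i\eta)$,
\begin{multline}\label{pthad}
A_{\rm had}=-\frac{mQ}{4\pi^2Z}\,\re\!\int_0^1\!dx\,x\,\sigma\,(1-i\rho)\,
(1-x)^{2i\eta}\\
\times\Big[L+2\ln\frac{1-x}{x}-2f(\eta)\Big],
\end{multline}
with $\sigma$ and $\rho$ taken at $\omega=xE$. If they are constant, the
integral is a beta function and its derivatives:
\begin{multline}\label{ptconst}
A_{\rm had}=-\frac{mQ\sigma}{8\pi^2Z}\,\re\Big\{
\frac{1-i\rho}{(1+i\eta)(1+2i\eta)}\\
\times\big[L-2f(\eta)+2\psi(1+2i\eta)-2\psi(2)\big]\Big\}.
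\end{multline}
This is the all-order form of Eq.~(\ref{AMf}).

The factor $(1-x)^{2i\eta}$ is the ratio of the Coulomb phases at momentum
transfers $zQ$ and $Q$. An optical potential of the type used in
Ref.~\cite{Kos} cannot produce it. In the eikonal limit such a potential
amounts to replacing $\chi(b_e)$ by $\chi(b)$ in Eq.~(\ref{Ahad}). For a point
nucleus $b=zb_e$, so this replacement cancels the factor exactly and leaves
only the small shift $-2f(\eta)$.

The radiative term follows from Eqs.~(\ref{Arad}) and (\ref{Mpt}). These give
$M_1/M_0=\frac\pi4\eta\theta\,e^{i\Phi}$, in agreement with Ref.~\cite{KLM},
and
\begin{gather}
A_{\rm rad}=\frac{\alpha\eta}{4}\,\frac mE\,\Lambda\Big(\frac Qm\Big)\sin\Phi ,
\label{ptrad}\\
\Phi=2\arg\frac{\Gamma(1+i\eta)}{\Gamma(\frac12+i\eta)}
=2\sum_{k=1}^\infty(-1)^{k+1}\arctan\frac{2\eta}{k}.\nonumber
\end{gather}
The series alternates with decreasing terms, so $0<\Phi<\pi$ for $\eta>0$.
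Thus $A_{\rm rad}$ is positive for a point nucleus of any charge. At small
$\eta$ it equals $\alpha\eta^2(m/E)\Lambda\ln2$. It first appears with three
Coulomb photons and is absent from any two-photon calculation.

For a finite nucleus, $\sin\Phi$ is replaced by $\im(\mathcal N/\mathcal D)$.
With $y=b/R$ and $u=QR$, the same steps give
\begin{align}
\mathcal D&=\int_0^\infty\!dy\,G_0(y)\,J_1(uy)\,e^{i\chi},\nonumber\\
\mathcal N&=\int_0^\infty\!dy\,G_1(y)\,J_0(uy)\,e^{i\chi},\label{ND}
\end{align}
where $G_0=-b\chi'/2\eta$ and $G_1=2b\chi_1/\pi\eta^2$. Outside the nucleus
$G_0=G_1=1$ and $\chi=-2\eta\ln y$. Inside a uniform sphere, with
$s=\sqrt{1-y^2}$,
\begin{gather}
\chi=2\eta\big[s+\tfrac13s^3-\ln(1+s)\big],\qquad G_0=1-s^3,\nonumber\\
G_1=\tfrac2\pi\big[\arcsin y-ys+2y^3s+\tfrac23y^3s^3\big].\label{sphere}
\end{gather}

\section{Numerical estimates and conclusion}

The numbers in this section are hand evaluations of the formulas above. They
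refer to the PREX-2 point \cite{PREX2}, $E=0.95$ GeV and $Q^2=0.0062$ GeV$^2$,
for which $L=10.07$. For lead, $\eta=0.60$.

For a point nucleus with constant $\sigma$ and $\rho=0$, the coefficient of
$L$ in Eq.~(\ref{ptconst}), relative to Eq.~(\ref{AMf}), is
\begin{equation}
\frac{1-2\eta^2}{(1+\eta^2)(1+4\eta^2)} .
\end{equation}
It equals 0.86 for calcium and 0.08 for lead. With the non-logarithmic terms
included, $L-2=8.1$ is replaced by 2.0 for lead. An optical potential would
give $L-2-2f=7.4$.

The radiative term needs no hadronic input. For point-like lead
$\sin\Phi=0.89$ and $A_{\rm rad}=5.3$ ppm. For a uniform sphere with $R=7.1$
fm one has $u=2.83$. The parts of Eq.~(\ref{ND}) with $y>1$ follow from
Eq.~(\ref{Mellin}) by subtracting the power series on $[0,1]$. The parts with
$y<1$ follow from Simpson's rule with eight intervals. In this order,
\begin{align*}
\mathcal D&=(-0.060+0.061i)+(0.197+0.062i),\\
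\mathcal N&=(-0.165+0.008i)+(0.038+0.027i).
\end{align*}
Hence $\im(\mathcal N/\mathcal D)=0.60$ and
\begin{equation}\label{num}
A_{\rm rad}(^{208}{\rm Pb})\simeq+3.6\ {\rm ppm}.
\end{equation}

For the hadronic term of a real nucleus I can offer only a rough estimate. It
uses the point-like weight of Eq.~(\ref{pthad}), although $QR$ is not small.
The two ends of the $x$ range indicate the error. Work to leading logarithm,
and let $C$ have the shape of the projected charge density.

At $x\to0$ the $\bm b_\gamma$ integral in Eq.~(\ref{Ahad}) is proportional to
$\bm\nabla\chi$. The $\bm b_e$ integral is then proportional to $M_0$, and
there is no finite-size correction. At $x\to1$ the electron passes far outside
the nucleus. The point-like integrand is then multiplied by
$F\,I_1(u,i\eta)/\mathcal D=0.76\,e^{0.23i}$. Both corrections are modest
compared with the effect itself.

To mimic the resonance region, take $\omega\sigma/A$ constant for
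$\omega>E/4$ and zero below, where $A$ is the mass number. Take $\rho$
constant, between 0 and $-0.5$. Then
\begin{gather*}
A_{\rm had}=-\kappa\,\frac AZ\,\re[(1-i\rho)\mathcal J],\\
\mathcal J=\int_0^{3/4}\!dz\,z^{2i\eta}\Big[L+2\ln\frac{z}{1-z}-2f(\eta)\Big].
\end{gather*}
The integral is $6.43$ at $\eta=0$. It is $6.39-0.55i$ for carbon,
$6.03-1.77i$ for calcium and $2.25-3.97i$ for lead. The measured carbon
asymmetry fixes $\kappa=0.50$ ppm for $\rho=0$ and $\kappa=0.48$ ppm for
$\rho=-0.5$. Table~\ref{tab} shows the outcome.

\begin{table}[t]
\caption{Estimated asymmetries in ppm at the PREX-2 point, normalized to
$A_n(^{12}{\rm C})=-6.3\pm0.4$ ppm \cite{PREX2}. Ranges run from $\rho=0$ to
$\rho=-0.5$ and are not error bars. For calcium $A_{\rm rad}$ is the
point-charge value. $A_{\rm Mott}$ is not included; for lead it is $-0.36$ ppm
at 850 MeV and $6^\circ$ \cite{CH}.}
\label{tab}
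\begin{ruledtabular}
\begin{tabular}{lcc}
 & $^{40}$Ca & $^{208}$Pb\\ \hline
Two-photon exchange & $-6.4$ to $-6.1$ & $-8.1$ to $-7.8$\\
$A_{\rm had}$ & $-6.0$ to $-6.6$ & $-2.8$ to $-5.1$\\
$A_{\rm rad}$ & $+0.5$ & $+3.6$\\
$A_{\rm had}+A_{\rm rad}$ & $-5.4$ to $-6.0$ & $+0.7$ to $-1.6$\\
Experiment \cite{PREX2} & $-6.1\pm0.3$ & $+0.4\pm0.2$\\
\end{tabular}
\end{ruledtabular}
\end{table}

Calcium changes little, while for lead the two terms largely cancel. No
parameter was adjusted to the lead data. The table is not a precision test,
however. That would require integrating Eq.~(\ref{Ahad}) with realistic
Compton profiles, such as those of Ref.~\cite{TA}, together with their real
parts. It would also require the next order in $\theta\simeq0.08$, which may
be enhanced by logarithms, and the omitted Delbr\"uck scattering of the loop
photon. The lead points at larger $QR$ \cite{PREX1,PREX2,MAMI} have not been
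evaluated here.

A positron beam would test the mechanism directly. Under $Z\to-Z$ one has
$M_0\to M_0^*$ and $M_1\to-M_1^*$, so $A_{\rm rad}$ is unchanged. The part of
$A_{\rm had}$ proportional to $\rho$ is also unchanged, while its absorptive
part changes sign. The estimate of Table~\ref{tab} then gives $+4$ to $+6$ ppm
for positrons on lead. Any explanation based on two-photon exchange alone is
odd in the beam charge and predicts a value near zero.

In summary, the optical-theorem formula for the beam normal asymmetry has been
extended to all orders in the nuclear charge, with the Coulomb field acting
inside the photon loop. The result contains an order-one modification of the
photoabsorption term, and a purely electromagnetic term fixed by the charge
distribution. Both are small for light nuclei. For lead they have the sign
and approximately the size needed to explain the near-zero asymmetry measured
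by PREX.

\end{document}
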